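\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sf}{\mathbb{S}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\Le}{\mathbb{L}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Ad}{\operatorname{Ad}}
\def\<{\langle}
\def\>{\rangle}

\begin{document}

\title{Umbilical submanifolds of homogeneous spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, up to arbitrarily small conformal perturbations, which Riemannian manifolds of dimension $m\geq 3$ occur as umbilical non totally geodesic submanifolds of Riemannian homogeneous spaces, with no restriction on the ambient space or on the codimension. Every such submanifold admits a conformal immersion into $\Sf^m$, and this is the only obstruction: any metric with that property is, on compact sets, a smooth limit of metrics induced by umbilical embeddings into solvable Lie groups. We deduce that the interior of a compact manifold is diffeomorphic to a complete submanifold of this kind if and only if it is either a sphere or noncompact and parallelizable. In a compact homogeneous space the complete ones are conformal to $\Sf^m$ or $\R^m$, and every positive polynomial multiple of the round metric occurs in some $SO(n)$ with a left-invariant metric. In contrast, up to scaling and coverings, naturally reductive spaces yield exactly the metrics that occur in $\Hy^{m+1}\times\Sf^{m+1}$.
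\end{abstract}

\maketitle

\section{Introduction}

A submanifold $f\colon M^m\to N$ of a Riemannian manifold is called \emph{umbilical} when all of its shape operators are multiples of the identity. Its second fundamental form is then $\alpha=g\otimes H$, where $g$ is the induced metric and $H$ the mean curvature vector field, and it is totally geodesic when $H=0$. Such submanifolds play in $N$ the role that round spheres and affine subspaces play in Euclidean space. For $m\geq 2$ the condition is strongly overdetermined, so it is natural to look for solutions in the ambient spaces with most symmetry, the homogeneous ones.

Most of what is known concerns symmetric spaces. After work of Chen \cite{Ch}, Nikolayevsky \cite{Ni1} reduced the problem in that case to products of space forms. Products of two space forms were studied by Mendon\c ca and Tojeiro \cite{MT1,MT2} and by Orjuela and Tojeiro \cite{OT}, and the remaining case $\Hy^k\times\Sf^{n-k+1}$ was settled by Jimenez and Tojeiro \cite{JT}. There the complete umbilical submanifolds come from linear sections of a light cone, and each is diffeomorphic to a sphere, a Euclidean space or a product of the two.

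For other homogeneous spaces, the classifications we know of deal with hypersurfaces. Dimension three was treated by Souam and Toubiana \cite{ST} and Manzano and Souam \cite{MS}, and the four-dimensional geometry $\mathrm{Sol}^4_0$ in \cite{DIV}. Tojo \cite{To} studied extrinsic hyperspheres of naturally reductive spaces, and Nikolayevsky \cite{Ni2} classified the totally geodesic hypersurfaces of all simply connected homogeneous spaces. Each of these results produces a short list.

One of the questions posed in \cite{JT} for $\Hy^k\times\Sf^{n-k+1}$ is what geometry and topology an umbilical submanifold can have. Here we take up this question for all homogeneous spaces at once, in arbitrary codimension. Totally geodesic submanifolds of homogeneous spaces are well known to be locally homogeneous, so we consider the remaining ones. It turns out that their conformal structure is very restricted, whereas their metric within the conformal class is essentially arbitrary.

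The article is arranged as follows. In Section 2 we express umbilicity in terms of Killing fields and show that every umbilical submanifold of a homogeneous space extends to a complete one. In Section 3 we prove that a non totally geodesic one of dimension $m\geq 3$ is conformally flat and, moreover, admits a global conformal immersion into $\Sf^m$ (Theorem \ref{thm:flat}). For every $m\geq 2$, it is conformal to $\Sf^m$ if it is compact, and to $\Sf^m$ or $\R^m$ if it is complete and the ambient space is compact (Theorem \ref{thm:closed}).

Section 4 contains the main result, which is the converse. If $(M^m,g)$ admits a conformal immersion into $\Sf^m$, then on each compact set $g$ is a smooth limit of conformal metrics induced by umbilical embeddings, with nowhere vanishing mean curvature, into solvable Lie groups with left-invariant metrics (Theorem \ref{thm:main}). Approximation cannot be avoided, because the induced metrics are analytic. The ambient group depends on the metric being realized, and its dimension is large. Compact ambient spaces are just as flexible for spheres: every positive polynomial multiple of the round metric is induced by an umbilical embedding into some $SO(n)$ with a left-invariant metric (Theorem \ref{thm:compact}). We also find all diffeomorphism types of complete examples among interiors of compact manifolds, apart from nonorientable open surfaces. They are the spheres and the open parallelizable manifolds (Theorem \ref{thm:topology}). For instance, every knot complement occurs.

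In Section 5 we show that this flexibility disappears in naturally reductive spaces. There, for $m\geq 3$, the only metrics that occur are, up to scaling and coverings, those of the submanifolds studied in \cite{JT} (Theorem \ref{thm:natred}). For symmetric ambient spaces, the restrictions in Theorems \ref{thm:flat} and \ref{thm:natred} should be regarded as essentially known, in view of \cite{Ch,Ni1}.

Two ideas in Section 4 come from work on the Euler equations of hydrodynamics. Tao \cite{Ta} embeds quadratic ordinary differential equations into them by prescribing a velocity in $\mathfrak{so}(n)$ as a linear function of the state and choosing the metric afterwards. Torres de Lizaur \cite{TL} brings polynomial flows into that setting by passing to a large space of polynomials. Proposition \ref{prop:criterion} and Lemma \ref{le:rep} adapt these devices to our overdetermined problem. The solvable examples are also related to the known fact that horizontal leaves of a horizontally conformal submersion are umbilical; see \cite{BW}.

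\section{Preliminaries}

Manifolds are connected and without boundary unless otherwise stated, and $m\geq 2$. A \emph{homogeneous space} is a Riemannian manifold with a transitive group of isometries. It is complete and real analytic, it has bounded curvature, and its Killing fields span each tangent space. We write $g_0$ for the round metric of the unit sphere $\Sf^m\subset\R^{m+1}$, and $\Le^{m+2}=\R\oplus\R^{m+1}$ for Lorentz space, with the first summand time-like.

A vector field $Y$ on $(M^m,g)$ is \emph{conformal} if $\mathcal L_Yg=2hg$ for some function $h$. We call $x$ a \emph{source} of $Y$ if $Y(x)=0$ and $h(x)>0$. At a zero, $mh(x)$ is the trace of the linearization of $Y$, so this notion depends only on $Y$.

The conformal fields of $\Sf^m$ are
\begin{equation}\label{eq:conf}
Y_{A,a}(x)=Ax+a-\<a,x\>x,\qquad A\in\mathfrak{so}(m+1),\ a\in\R^{m+1}.
\end{equation}
Thus $g_0(Y_{A,a},\cdot)=\<Ax+a,dx\>$ and $h(x)=-\<a,x\>$. In particular, $x$ is a source of $Y_{0,-x}$.

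A conformal field of $\Sf^m$ has \emph{at most one source}. Indeed, if $Y_{A,a}(x)=0$, then $(1,x)$ is an eigenvector, with eigenvalue $-h(x)$, of the skew-adjoint endomorphism $(t,y)\mapsto(\<a,y\>,Ay+ta)$ of $\Le^{m+2}$. The vectors $(1,x)$ and $(1,x')$ given by distinct zeros are not orthogonal, so $h(x)=-h(x')$.

For $m\geq 3$ we use the following consequences of Liouville's theorem (see \cite{Ku}). A simply connected conformally flat $m$-manifold admits a conformal immersion into $\Sf^m$. Two conformal immersions of an $m$-manifold into $\Sf^m$ differ by a Moebius transformation, and every conformal field of the manifold is the pull-back of one of the fields \eqref{eq:conf}.

\subsection{Killing fields along a submanifold}

Given an isometric immersion $f\colon(M^m,g)\to N$ and a vector field $X$ on $N$, let $X^T$ be the tangent part of $X\circ f$, regarded as a vector field on $M$. The next lemma rests on a classical identity.

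\begin{lemma}\label{le:killing}
Let $\mathfrak g$ be a space of Killing fields of $N$ that spans each tangent space. Then $f$ is umbilical if and only if $X^T$ is conformal for all $X\in\mathfrak g$. In that case, $H(x)\neq 0$ if and only if $x$ is a source of $X^T$ for some $X\in\mathfrak g$.
\end{lemma}

\begin{proof}
By the Gauss and Weingarten formulas, the Killing equation for $X$ restricts on $M$ to
\[
\mathcal L_{X^T}g=2\<\alpha(\cdot,\cdot),X\>.
\]
The first assertion follows, since $X(f(x))$ can be any normal vector. If $f$ is umbilical, then $\mathcal L_{X^T}g=2\<H,X\>g$, so $H\neq0$ at any source of $X^T$. Conversely, if $H(x)\neq 0$, choose $X$ with $X(f(x))=H(x)$.
\end{proof}

\subsection{The complete extension}

The following result shows that completeness can be assumed without loss of generality.

\begin{proposition}\label{prop:extension}
Let $f\colon M^m\to N$ be an umbilical isometric immersion into a homogeneous space. Then $f=\hat f\circ j$, where $j\colon M^m\to\hat M^m$ is a local isometry into a complete real analytic Riemannian manifold and $\hat f\colon\hat M\to N$ is an umbilical isometric immersion.
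\end{proposition}

\begin{proof}
Let $\mathcal P$ be the analytic manifold of tuples $(y,e_1,\dots,e_m,\eta)$, where $e_1,\dots,e_m\in T_yN$ are orthonormal and $\eta\in T_yN$ is orthogonal to them. Denote by $\tilde\nabla$ and $\tilde R$ the connection and curvature tensor of $N$, and set
\[
c_i=\frac{1}{m-1}\sum_j\big(\tilde R(e_i,e_j)e_j\big)^\perp,
\]
where $\perp$ means the component orthogonal to $e_1,\dots,e_m$. For $a\in\R^m$, the equations
\begin{equation}\label{eq:ode}
y'=\sum_i a_ie_i,\qquad \tilde\nabla_{y'}e_i=a_i\eta,\qquad
\tilde\nabla_{y'}\eta=-\|\eta\|^2y'+\sum_i a_ic_i
\end{equation}
define an analytic vector field $Z_a$ on $\mathcal P$. It is complete, because $\|y'\|$ is constant and, the $c_i$ being bounded, $\|\eta\|$ grows at most linearly. The fields $Z_a$ and the generators of the free action of $O(m)$ on frames span a distribution $\mathcal D$ of rank $m(m+1)/2$. Let $\mathfrak l$ be the Lie algebra that they generate; it is preserved by $O(m)$. By Nagano's theorem \cite{Na}, $\mathcal P$ is partitioned into immersed analytic leaves, invariant under the flows of $\mathfrak l$, whose tangent space at each point is spanned by $\mathfrak l$.

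The Codazzi equation of $f$ gives $\nabla^\perp_{e_i}H=c_i$. Hence the equivariant map $\iota(x,e)=(f(x),f_*e,H(x))$ from the orthonormal frame bundle of $M$ to $\mathcal P$ relates the standard horizontal fields to the $Z_a$. It therefore relates their brackets too, and $\mathfrak l$ spans only $\mathcal D$ along the image of $\iota$. So this image lies in a union $\mathcal O$ of one or two leaves, which is $O(m)$-invariant and has dimension $m(m+1)/2$. In particular, $T\mathcal O=\mathcal D$.

Put $\hat M=\mathcal O/O(m)$ and let $\hat f$ be induced by $y$. By the first equation in \eqref{eq:ode}, $\hat f$ is an immersion with orthonormal frame bundle $\mathcal O$. By the second, it is umbilical, and the integral curves of the $Z_a$ project to the geodesics of $\hat M$. Thus $\hat M$ is complete, and $\iota$ induces the map $j$.
\end{proof}

\section{The conformal type of an umbilical submanifold}

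We start with the restrictions that hold in every homogeneous space.

\begin{theorem}\label{thm:flat}
Let $f\colon M^m\to N$, $m\geq 3$, be an umbilical non totally geodesic isometric immersion into a homogeneous space. Then $M$ admits a conformal immersion into $\Sf^m$. In particular, it is conformally flat.
\end{theorem}

\begin{proof}
Let $\mathcal W$ be the Weyl tensor of $M$, of type $(3,1)$, if $m\geq 4$, and the Cotton tensor, of type $(3,0)$, if $m=3$. It is conformally invariant. Hence, if $\mathcal L_Yg=2hg$, then $\mathcal L_Y\mathcal W=0$ and
\[
Y(\|\mathcal W\|^2)=-\ell\, h\|\mathcal W\|^2,
\]
with $\ell=4$ or $\ell=6$, respectively. So $\mathcal W$ vanishes at any source of $Y$, and by Lemma \ref{le:killing} it vanishes wherever $H\neq 0$. The conformal fields $X^T$ span each tangent space of $M$, and their local flows preserve the zero set of $\mathcal W$. This set is therefore open, as well as closed and nonempty. Thus $M$ is conformally flat.

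Let $\phi\colon\tilde M\to\Sf^m$ be a conformal immersion of the universal cover and let $\gamma$ be a deck transformation. Then $\phi\circ\gamma=\bar\gamma\circ\phi$ for a Moebius transformation $\bar\gamma$. Take $x\in\tilde M$ over a point where $H\neq 0$, and a Killing field $X$ such that $X^T$ has a source at that point. The lift of $X^T$ is the pull-back of a conformal field $Y$ of $\Sf^m$, and $\phi(x)$ is the unique source of $Y$. The lift is $\gamma$-invariant, so $Y$ is $\bar\gamma$-invariant, and $\bar\gamma$ fixes $\phi(x)$. Such points $\phi(x)$ fill a nonempty open set. Hence $\bar\gamma$ is the identity, and $\phi$ descends to $M$.
\end{proof}

Under a compactness assumption more can be said, and surfaces can be included.

\begin{theorem}\label{thm:closed}
Let $f\colon M^m\to N$, $m\geq 2$, be an umbilical non totally geodesic isometric immersion into a homogeneous space.
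\begin{itemize}
\item[(i)] If $M$ is compact, then it is conformally diffeomorphic to $\Sf^m$.
\item[(ii)] If $N$ is compact and $M$ is complete, then $M$ is conformally diffeomorphic to $\Sf^m$ or $\R^m$.
\end{itemize}
\end{theorem}

\begin{proof}
Choose a Killing field $X$ such that $X^T$ has a source. In both cases $X^T$ is a bounded field on a complete manifold, so it generates a group of conformal diffeomorphisms. Because of the source, this group preserves no Riemannian metric. By Ferrand's theorem \cite{Fe}, the conformal group of a Riemannian manifold of dimension $m\geq 2$ preserves some conformal metric unless the manifold is conformally diffeomorphic to $\Sf^m$ or $\R^m$.
\end{proof}

Both possibilities in (ii) occur already in $\Sf^m\times\Sf^1$. They are given by a small sphere and an affine hyperplane missing the origin in the conformal model $\R^{m+1}\setminus\{0\}$ of its universal cover.

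\section{The realization problem}

In this section we show that the restriction in Theorem \ref{thm:flat} is the only one that survives approximation.

\begin{theorem}\label{thm:main}
For a Riemannian manifold $(M^m,g)$ with $m\geq 3$, the following assertions are equivalent:
\begin{itemize}
\item[(i)] $M$ admits a conformal immersion into $\Sf^m$;
\item[(ii)] for every compact set $D\subset M$ there are metrics conformal to $g$, defined near $D$ and converging to $g$ on $D$ with all derivatives, each of which is induced by an umbilical embedding with nowhere vanishing mean curvature into a simply connected solvable Lie group with a left-invariant metric;
\item[(iii)] every relatively compact connected open subset of $M$ admits a conformal immersion into some homogeneous space that is umbilical and not totally geodesic.
\end{itemize}
The implication $(i)\Rightarrow(ii)$ also holds for $m=2$.
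\end{theorem}

The proof is completed in Subsection 4.2. Our plan is to write down a map into a Lie group first, and only then to choose a metric that makes it umbilical.

\subsection{The algebraic criterion}

By the \emph{components} of a vector-valued function or one-form we mean its coordinates in a fixed basis. Their real linear span does not depend on the basis.

\begin{proposition}\label{prop:criterion}
Let $F\colon M\to G$ be a smooth map into a Lie group with Lie algebra $\mathfrak g$, and let $\theta=F^{-1}dF$. Let $P\colon\mathfrak g\to V$ be a surjective linear map onto a Euclidean vector space, and set $\omega=P\theta$. Assume that
\begin{itemize}
\item[(a)] $g=\<\omega,\omega\>$ is a Riemannian metric on $M$;
\item[(b)] each component of $\theta$ is a real linear combination of those of $\omega$;
\item[(c)] for each $X\in\mathfrak g$, the vector field $Y_X$ defined by
$g(Y_X,\cdot)=\<P\Ad_{F^{-1}}X,\omega\>$ is conformal.
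\end{itemize}
Then $G$ has a left-invariant metric for which $F$ is an umbilical isometric immersion of $(M,g)$. Its mean curvature is nonzero at any source of any $Y_X$.
\end{proposition}

\begin{proof}
By (b), $\theta=S\omega$ for some linear map $S\colon V\to\mathfrak g$. On the span of the values of $\omega$ we have $PS=\mathrm{id}$. After redefining $S$ on a complement, this holds on all of $V$. Choose any Euclidean norm $\|\cdot\|_0$ on $\ker P$, and give $G$ the left-invariant metric determined by
\begin{equation}\label{eq:metric}
\|X\|^2=\|PX\|^2+\|X-SPX\|_0^2.
\end{equation}
Since $\theta=SP\theta$, we have $\<X,\theta\>=\<PX,\omega\>$ for all $X\in\mathfrak g$. In particular, $F$ induces the metric $g$.

The right-invariant vector fields of $G$ are Killing fields and span each tangent space. The value at $F(x)$ of the one determined by $X$ is the left translate of $\Ad_{F(x)^{-1}}X$, so its tangent part is $Y_X$. Now apply Lemma \ref{le:killing}.
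\end{proof}

Condition (b) asks for a linear dependence. The next lemma will let us achieve it whenever there is a polynomial one.

\begin{lemma}\label{le:rep}
Let $K$ be a compact group of orthogonal matrices, and let $W$ be the space of functions on $K$ given by real polynomials of degree at most $d$ in the matrix entries. There are an inner product on $W$, an orthogonal representation $\rho$ of $K$ on $W$ and a unit vector $\delta\in W$ such that the matrix entries of $\rho$ belong to $W$ and the components of $a\mapsto\rho(a)^{-1}\delta$ span $W$.
\end{lemma}

\begin{proof}
Take the $L^2$ inner product and $(\rho(a)p)(b)=p(ba)$. The entries $\int_Kp(ba)p'(b)\,db$ belong to $W$ as functions of $a$. Let $\delta$ be the unit vector with $\<\delta,p\>=\kappa\,p(1)$ for all $p\in W$, where $\kappa>0$ is a constant. Then $\<\rho(a)^{-1}\delta,p\>=\kappa\,p(a)$.
\end{proof}

If $\A$ is a space of functions on $M$ and $\phi\colon M\to\R^{m+1}$ is smooth, we write $\A\,d\phi$ for the space of one-forms $\sum_ip_i\,d\phi_i$ with $p_i\in\A$.

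\subsection{The solvable case}

Given a smooth map $u\colon M\to\R^k$, let $\T_u$ be the algebra of functions $p\circ u$, where $p$ is a real trigonometric polynomial on $\R^k$ with period $2\pi$ in each variable.

\begin{proposition}\label{prop:solv}
Let $\phi\colon M^m\to\Sf^m\subset\R^{m+1}$ be a local diffeomorphism. Let $u\colon M\to\R^k$ and $\sigma\colon M\to(0,\infty)$ be smooth maps such that
\begin{equation}\label{eq:closed}
d\sigma,\ \sigma\,du_1,\ \dots,\ \sigma\,du_k\in\T_u\,d\phi.
\end{equation}
Then the metric $\sigma^{-2}\phi^*g_0$ is induced by an umbilical immersion $F$, with nowhere vanishing mean curvature, into a solvable Lie group $(\R\times\R^k)\ltimes V$ with a left-invariant metric. Here $V$ is a vector space, and the first two components of $F$ are $\log\sigma$ and $u$.
\end{proposition}

\begin{proof}
Choose $d$ so that the forms in \eqref{eq:closed} can be written with trigonometric polynomials of degree at most $d$. Apply Lemma \ref{le:rep} to the torus $SO(2)^k$, and regard $\rho$ as a representation of $\R^k$. Let it act on the second factor of $V=\R^{m+1}\otimes W$. Let $G=(\R\times\R^k)\ltimes V$, with product
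\[
(t,s,z)(t',s',z')=(t+t',\,s+s',\,z+e^t\rho(s)z').
\]
Its left Maurer--Cartan form is $(dt,\,ds,\,e^{-t}\rho(s)^{-1}dz)$. Define
\[
F=(\log\sigma,\ u,\ \phi\otimes\delta),
\]
and let $P$ be the projection of $\mathfrak g$ onto $V$. Then
\[
\theta=(\sigma^{-1}d\sigma,\ du,\ \omega),\qquad
\omega=\sigma^{-1}\,d\phi\otimes\rho(u)^{-1}\delta .
\]
We check the conditions of Proposition \ref{prop:criterion}. Clearly $\<\omega,\omega\>=\sigma^{-2}\phi^*g_0$. By Lemma \ref{le:rep}, the components of $\omega$ span the forms $\sigma^{-1}p(u)\,d\phi_i$ with $p\in W$. So (b) follows from \eqref{eq:closed}.

For $X=(t_0,s_0,z_0)\in\mathfrak g$ we have
\[
P\Ad_{F^{-1}}X=\sigma^{-1}\rho(u)^{-1}\big(z_0+t_0\,\phi\otimes\delta+\phi\otimes\rho_*(s_0)\delta\big).
\]
Since $\<\phi,d\phi\>=0$, it follows that
\[
\<P\Ad_{F^{-1}}X,\omega\>=\sigma^{-2}\<z_0,d\phi\otimes\delta\>=\sigma^{-2}\<a,d\phi\>,
\]
where $a\otimes\delta$ is the orthogonal projection of $z_0$ to $\R^{m+1}\otimes\delta$. Thus $Y_X$ is the pull-back by $\phi$ of the conformal field $Y_{0,a}$ in \eqref{eq:conf}, and (c) holds. Taking $a=-\phi(x)$ produces a source at any given $x\in M$.
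\end{proof}

For example, \eqref{eq:closed} holds if $u=\phi$ and $\sigma$ is a positive element of $\T_\phi$. When $\phi$ is not injective, such functions do not separate points. The next lemma provides enough solutions in general.

\begin{lemma}\label{le:dense}
Let $\phi\colon M^m\to\Sf^m$ be a local diffeomorphism and let $D\subset M$ be compact. Then there are an open neighborhood $M_1$ of $D$ and an embedding $u\colon M_1\to\R^k$ with the following property: every $h\in C^\infty(M)$ is the limit on $D$, with all derivatives, of functions $\sigma\in\T_u$ that satisfy \eqref{eq:closed} on $M_1$.
\end{lemma}

\begin{proof}
Let $v$ be an embedding of $M$ into the unit ball of some $\R^l$, and set $k=m+1+l$. The map
\[
\Lambda\colon M\times(0,\infty)\times\R^l\to\R^{m+1}\times\R^l,\qquad
\Lambda(x,t,w)=(t\phi(x),\,v(x)+w),
\]
is a local diffeomorphism, and it is injective on $M\times\{(1,0)\}$. Fix a compact neighborhood $D'$ of $D$, with interior $M_1$. For a small closed ball $B$ about $0\in\R^l$, the map $\Lambda$ takes a neighborhood of $D'\times\{1\}\times B$ diffeomorphically onto an open subset of the cube $(-\pi,\pi)^k$. Hence there is a smooth map $p_0\colon\R^k\to\R^l$, with compact support in the cube, such that $p_0(\Lambda(x,1,w))=w$ on $D'\times B$.

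Let $p\colon\R^k\to\R^l$ be a trigonometric polynomial map that is sufficiently $C^1$-close to $p_0$ on the cube. For $x\in M_1$, the map $w\mapsto p(\Lambda(x,1,w))$ is then $C^1$-close to the identity on $B$. So it has invertible differential and a unique zero $w(x)$, which is interior to $B$ and depends smoothly on $x$. Set
\[
u(x)=\Lambda(x,1,w(x))=(\phi(x),\,v(x)+w(x)).
\]
This is an embedding of $M_1$ into the cube, and $p\circ u=0$.

Let $J\in\T_u$ be the Jacobian determinant of $p$ with respect to the last $l$ variables, evaluated at $u$. It vanishes nowhere. Differentiating $p\circ u=0$ and using Cramer's rule, we get $J\,du_i\in\T_u\,d\phi$ for the last $l$ indices. The same is obvious for the first $m+1$. By the chain rule, $J\,ds\in\T_u\,d\phi$ for all $s\in\T_u$. Therefore $\sigma=J^2s$ satisfies \eqref{eq:closed} for every $s\in\T_u$, because
\[
d\sigma=2s\,(J\,dJ)+J\,(J\,ds),\qquad \sigma\,du_i=Js\,(J\,du_i).
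\]
Finally, near $D$ we can write $h/J^2=\Phi\circ u$, with $\Phi$ smooth and compactly supported in the cube. Take $s=\Phi_j\circ u$, where the $\Phi_j$ are the partial sums of the Fourier series of $\Phi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
$(i)\Rightarrow(ii)$: Write $g=h^{-2}\phi^*g_0$ with $h>0$, and approximate $h$ on $D$ by functions $\sigma$ as in Lemma \ref{le:dense}. They are eventually positive near $D$, so Proposition \ref{prop:solv} applies there. The resulting immersions are embeddings because $u$ is. This argument works for all $m\geq 2$.

That (ii) implies (iii) is clear.

$(iii)\Rightarrow(i)$: Exhaust $M$ by relatively compact connected open sets. By Theorem \ref{thm:flat}, each has a conformal immersion into $\Sf^m$. After composing with Moebius transformations, each of these immersions extends the previous one.
\end{proof}

\begin{remark}
By Proposition \ref{prop:extension}, a metric induced by an umbilical immersion into a homogeneous space is analytic in suitable coordinates. So the approximation in Theorem \ref{thm:main} cannot be dispensed with. For $m=2$, condition (i) holds for every noncompact orientable surface, by the theorem of Gunning and Narasimhan \cite{GN}.
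\end{remark}

\begin{remark}
Up to scaling, the ambient metric in Proposition \ref{prop:solv} can be taken arbitrarily close to a symmetric one. Write $Sz=(S'z,z)$, and in \eqref{eq:metric} let $\|\cdot\|_0$ be $\epsilon$ times the standard norm of $\R\times\R^k$. Divide the metric by $\epsilon^2$ and pull it back by the automorphism $z\mapsto\epsilon z$. The result is
\[
\|\zeta\|^2+\|(dt,ds)-\epsilon S'\zeta\|^2,\qquad \zeta=e^{-t}\rho(s)^{-1}dz.
\]
As $\epsilon\to0$, these left-invariant metrics converge to the metric of $\Hy^{\dim V+1}\times\R^k$.
\end{remark}

\subsection{The compact case}

We now prove a converse of Theorem \ref{thm:closed}(i) with compact ambient spaces.

\begin{theorem}\label{thm:compact}
Let $\tau$ be a polynomial on $\R^{m+1}$ that is positive on $\Sf^m$, $m\geq2$. Then $\tau g_0$ is induced by an umbilical embedding of $\Sf^m$, with nowhere vanishing mean curvature, into some $SO(n)$ with a left-invariant metric.
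\end{theorem}

A compact group has no dilations with which to produce the conformal factor. The following lemma supplies a substitute.

\begin{lemma}\label{le:moments}
There are a Euclidean space $E_1$, a positive definite symmetric operator $I$ on $E_1$, a constant $c>0$ and a polynomial map $w\colon\Sf^m\to E_1$ such that
\[
\|w\|=1,\qquad\<Iw,w\>=\tau,\qquad\|Iw\|^2=(1+c^2)\tau^2.
\]
Moreover, one component of $w$ is a nonzero constant, and there are orthonormal vectors $e_0,e_1\in E_1$ that are everywhere orthogonal to $w$ and $Iw$.
\end{lemma}

\begin{proof}
Choose $0<\lambda_1<\min\tau$ and $\lambda_2>\max\tau$, then $C=1+c^2>\lambda_2/\min\tau$, and finally $\lambda_3>\lambda_2$ large. For $\{i,j,l\}=\{1,2,3\}$ put
\[
s_i=\frac{C\tau^2-(\lambda_j+\lambda_l)\tau+\lambda_j\lambda_l}{(\lambda_i-\lambda_j)(\lambda_i-\lambda_l)}.
\]
Lagrange interpolation gives $\sum s_i=1$, $\sum\lambda_is_i=\tau$ and $\sum\lambda_i^2s_i=C\tau^2$. The numerators of $s_1$ and $s_3$ are
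\[
\tau(C\tau-\lambda_2)+\lambda_3(\lambda_2-\tau)\quad\text{and}\quad
\tau(C\tau-\lambda_2)+\lambda_1(\lambda_2-\tau),
\]
which are positive. That of $s_2$ is $\tau(C\tau-\lambda_1)-\lambda_3(\tau-\lambda_1)$, which is negative for large $\lambda_3$. Hence all three $s_i$ are positive on $\Sf^m$.

By Schm\"udgen's theorem \cite{Sc}, a polynomial that is strictly positive on $\Sf^m$ agrees there with a sum of squares of polynomials. So $s_i=\epsilon^2+\sum_jw_{ij}^2$ for some $\epsilon>0$. Let $w$ have three blocks of coordinates $(\epsilon,w_{i1},w_{i2},\dots)$, and let $I$ act by $\lambda_i$ on the $i$-th block. Add two further coordinates, in which $w$ vanishes and $I$ is the identity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:compact}]
Let $x\colon\Sf^m\to\R^{m+1}$ be the inclusion, and write $ab^t$ for the map $y\mapsto\<b,y\>a$. With the notation of Lemma \ref{le:moments}, define $z$ by
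\[
Iw=\tau(w+cz).
\]
Then $w,z,e_0,e_1$ are orthonormal. Let $\varepsilon$ be a unit vector orthogonal to $\R^{m+1}$ in $\R^{m+2}$, and consider the orthogonal involutions
\begin{align*}
R&=1-(\varepsilon-x)(\varepsilon-x)^t\in O(m+2),\\
U&=1-(e_0-w)(e_0-w)^t-(e_1-z)(e_1-z)^t\in O(E_1).
\end{align*}
The first exchanges $\varepsilon$ and $x$. The second exchanges $e_0$ with $w$ and $e_1$ with $z$.

Set $r=(R,U)\colon\Sf^m\to K=O(m+2)\times O(E_1)$. Let $\A_d$ be the space of polynomials of degree at most $d$ in the entries of $r$, and let $\A=\bigcup_d\A_d$. The components of $x$, $w$ and $z$ lie in $\A_1$, and $1/\tau=\<I^{-1}(w+cz),w\>$. It follows that $\A$ is the algebra generated by the components of $x$ and by $1/\tau$. In particular, $dp\in\A\,dx$ for all $p\in\A$. Fix $d\geq1$ such that all entries of $r^{-1}dr$ belong to $\A_d\,dx$. Take $W$, $\rho$, $\delta$ as in Lemma \ref{le:rep}, and from now on write $\rho$ for $\rho\circ r$.

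We next define the embedding. Let
\[
E'=\R^{m+2}\otimes W=(\varepsilon\otimes W)\oplus(\R^{m+1}\otimes W),
\]
and let $E_2$ be the orthogonal complement of $\varepsilon\otimes\delta$ in $E'$. Form the orthogonal sum $E=E_1\oplus E_2$, and regard $E'$ as a subspace of $E$ by identifying $\varepsilon\otimes\delta$ with $e_0$. Define
\[
F_1=(R\otimes1)\begin{pmatrix}1&0\\0&1\otimes\rho\end{pmatrix}\in O(E').
\]
Extend $F_1$ and $U$ to $E$ by the identity on the orthogonal complements of $E'$ and $E_1$, respectively, and put
\[
F=F_1U\colon\Sf^m\to O(E).
\]
The map $F$ is injective, since $F(\varepsilon\otimes p)=x\otimes p$ for $p\perp\delta$ and $\dim W\geq2$.

From $R^{-1}dR=dx\,(\varepsilon-x)^t-(\varepsilon-x)\,dx^t$ we obtain, on $E'$,
\[
F_1^{-1}dF_1=\begin{pmatrix}0&-dx^t\otimes\rho\\[1mm]
dx\otimes\rho^{-1}&(x\,dx^t-dx\,x^t)\otimes1+1\otimes\rho^{-1}d\rho\end{pmatrix}.
\]
All entries of this matrix belong to $\A_d\,dx$. Indeed, the entries of $\rho$ lie in $\A_d$, and those of $\rho^{-1}d\rho$ are real linear combinations of the entries of $r^{-1}dr$. The $E_2$-valued form
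\[
\beta=(F_1^{-1}dF_1)e_0=dx\otimes\rho^{-1}\delta
\]
has components that span $\A_d\,dx$, by Lemma \ref{le:rep}. Write $F_1^{-1}dF_1=\beta e_0^t-e_0\beta^t+\Omega$, where $\Omega$ takes values in $\mathfrak{so}(E_2)$. Then
\begin{equation}\label{eq:theta}
\theta=F^{-1}dF=\beta w^t-w\beta^t+\Omega+U^{-1}dU.
\end{equation}
Also $Fw=x\otimes\delta$ and $Fz=e_1$, so that
\begin{equation}\label{eq:F}
F(Iw)=\tau(x\otimes\delta+ce_1),\qquad F\beta=dx\otimes\delta.
\end{equation}

We apply Proposition \ref{prop:criterion} with $V=\operatorname{Hom}(E_1,E_2)$, endowed with the inner product $\<B,B'\>=\operatorname{tr}(BIB'^{\,t})$. For $X\in\mathfrak{so}(E)$, let $PX$ be the block of $X$ from $E_1$ to $E_2$. By \eqref{eq:theta}, $\omega=\beta w^t$, and hence
\[
\<\omega,\omega\>=\<Iw,w\>\<\beta,\beta\>=\tau g_0.
\]
Since one component of $w$ is a nonzero constant, the span of the components of $\omega$ contains those of $\beta$, and therefore all of $\A_d\,dx$. So it contains the entries of $\Omega$ and $U^{-1}dU$, and (b) follows from \eqref{eq:theta}.

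Finally, by \eqref{eq:F},
\begin{align*}
\<P\Ad_{F^{-1}}X,\omega\>&=\<F^{-1}XF(Iw),\beta\>\\
&=\tau\<X(x\otimes\delta+ce_1),\,dx\otimes\delta\>=\tau\<Ax+a,dx\>.
\end{align*}
Here $A$ is the skew-symmetric block of $X$ on $\R^{m+1}\otimes\delta\cong\R^{m+1}$, and $a$ is the projection of $cXe_1$ to that subspace. Thus $Y_X=Y_{A,a}$, which proves (c). All pairs $(A,a)$ occur, so every point is a source of some $Y_X$. A left translation moves the image of $F$ into $SO(E)$.
\end{proof}

Polynomials are dense in $C^\infty(\Sf^m)$. Together with Theorem \ref{thm:closed} and the uniformization theorem, this gives the following.

\begin{corollary}
On a compact manifold of dimension $m\geq2$, a conformal class contains a metric induced by an umbilical non totally geodesic immersion into a homogeneous space if and only if it is the class of a round sphere. In that case, the metrics induced by such embeddings into compact Lie groups are dense in the class. In particular, they are dense among all metrics on $\Sf^2$.
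\end{corollary}

\subsection{The topology of a complete umbilical submanifold}

Letting the function $\sigma$ vanish along a hypersurface produces complete examples.

\begin{theorem}\label{thm:topology}
Let $M^m$, $m\geq2$, be the interior of a compact manifold with possibly empty boundary, assumed orientable if $m=2$. Then $M$ is diffeomorphic to a complete umbilical non totally geodesic submanifold of a homogeneous space if and only if it is either diffeomorphic to $\Sf^m$, or noncompact and parallelizable. In these cases the submanifold can be chosen properly embedded.
\end{theorem}

\begin{proof}
For compact $M$, use Theorem \ref{thm:closed} and the round sphere in $\R^{m+1}$. Assume that $M$ is noncompact.

Suppose that $M$ is diffeomorphic to such a submanifold. If $m=2$, it is parallelizable because it is orientable. If $m\geq3$, Theorem \ref{thm:flat} gives a local diffeomorphism $\phi\colon M\to\Sf^m$. Since $M$ has the homotopy type of a complex of dimension less than $m$, the map $\phi$ is null-homotopic. So $TM\cong\phi^*T\Sf^m$ is trivial.

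Conversely, an open parallelizable $m$-manifold immerses into $\R^m$, by a theorem of Hirsch \cite{Hi}. Thus there is a local diffeomorphism $\phi\colon M\to\Sf^m$. Using a collar, choose $h\in C^\infty(M)$ such that $D=\{h\geq-1\}$ is compact, $h$ has no critical points in $\{|h|\leq1\}$, and $\{h>0\}$ is diffeomorphic to $M$. Let $\sigma$ be given by Lemma \ref{le:dense} and sufficiently $C^1$-close to $h$ on $D$. Then
\[
M'=\{x\in D:\sigma(x)>0\}
\]
is open in $M$ and diffeomorphic to $\{h>0\}$. Proposition \ref{prop:solv} gives an umbilical embedding of $M'$, with nowhere vanishing mean curvature, into a Lie group. One of its components is $\log\sigma$, and the sets $\{x\in D:\sigma(x)\geq\epsilon\}$ are compact for $\epsilon>0$. So the embedding is proper, and the induced metric is complete.
\end{proof}

Orientable three-manifolds are parallelizable. Hence the interior of every compact orientable three-manifold with nonempty boundary occurs in Theorem \ref{thm:topology}.

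\section{Umbilical submanifolds of naturally reductive spaces}

Naturally reductive spaces include all symmetric spaces and all normal homogeneous spaces. Our last result shows that, intrinsically, they contain no umbilical non totally geodesic submanifolds of dimension at least three beyond those of \cite{JT}. By Proposition \ref{prop:extension}, it suffices to consider complete ones.

\begin{theorem}\label{thm:natred}
Let $f\colon M^m\to N$, $m\geq3$, be an umbilical non totally geodesic isometric immersion of a complete manifold into a naturally reductive homogeneous space.
\begin{itemize}
\item[(i)] There is a polynomial $q$ of degree at most two, nonnegative on $\Sf^m$, such that $M$ is a Riemannian covering of a component $\Omega$ of $\{x\in\Sf^m:q(x)>0\}$ endowed with the metric $q^{-1}g_0$.
\item[(ii)] For any such $q$ and $\Omega$, the manifold $(\Omega,q^{-1}g_0)$ is homothetic to an umbilical non totally geodesic submanifold of $\Hy^{m+1}\times\Sf^{m+1}$.
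\item[(iii)] $M$ is diffeomorphic to $\R^m$ or to $\Sf^{m-d}\times\R^d$ with $0\leq d\leq m-1$.
\end{itemize}
\end{theorem}

The proof uses the following form of Finsler's lemma.

\begin{lemma}\label{le:finsler}
A quadratic form $Q$ on $\Le^{m+2}$ that is nonnegative on the light cone agrees there with a positive semidefinite form.
\end{lemma}

\begin{proof}
Let $u$ be space-like and $v$ time-like. Then $u+sv$ is light-like for two values $s_-<0<s_+$, with $s_+s_-=\<u,u\>/\<v,v\>$. Thus
\[
0\leq s_+Q(u+s_-v)-s_-Q(u+s_+v)=(s_+-s_-)\big(Q(u)-s_+s_-Q(v)\big),
\]
that is, $Q(v)/\<v,v\>\leq Q(u)/\<u,u\>$. Choose a number $t$ that lies between these two quotients for all such $u$ and $v$. Then $Q-t\<\cdot,\cdot\>$ is positive semidefinite.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:natred}]
(i) By a theorem of Kostant (\cite{Ko}; see also \cite{DZ}), we can write $N=G/K$ so that $\mathfrak g$ carries a nondegenerate $\Ad(G)$-invariant symmetric bilinear form with the following property: the orthogonal space $\mathfrak m$ of $\mathfrak k$ is a complement of $\mathfrak k$, and the form restricts on $\mathfrak m$ to the metric of $N$. Let $\{X_i\}$ be an orthonormal basis of $\mathfrak g$, with signs $\epsilon_i=\pm1$, regarded as Killing fields. Then
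\[
\sum_i\epsilon_i\<X_i,\xi\>^2=\|\xi\|^2\qquad\text{for all }\xi\in TN.
\]
Indeed, the left side is independent of the basis. The identity is clear at the base point for a basis adapted to $\mathfrak k\oplus\mathfrak m$, and it extends to all points by invariance. Summing over an orthonormal basis of $f_*T_xM$, we get
\[
\sum_i\epsilon_i\,g(X_i^T,X_i^T)=m.
\]

By Theorem \ref{thm:flat}, $g=\sigma^{-2}\phi^*g_0$ for a conformal immersion $\phi\colon M\to\Sf^m$. Each $X_i^T$ is the pull-back of a field $Y_{A_i,a_i}$ as in \eqref{eq:conf}. Therefore $\sigma^2=q\circ\phi$, where
\[
q(x)=\frac1m\sum_i\epsilon_i\big(\|A_ix+a_i\|^2-\<a_i,x\>^2\big).
\]
So $\phi$ is a local isometry into a component $\Omega$ of $\{q>0\}$ with the metric $q^{-1}g_0$. Since $M$ is complete, $\phi$ is a covering onto $\Omega$, and $\Omega$ is complete.

Suppose that $q(y)<0$ for some $y\in\Sf^m$, and take a great circle through $y$ and a point of $\Omega$. On it, $q$ is a nonzero trigonometric polynomial of degree at most two, so it has at most four zeros counted with multiplicity. A maximal arc of the circle contained in $\Omega$ ends at two distinct zeros. Neither is simple, for otherwise $\Omega$ would contain a divergent curve of finite length. So both are double and there are no others. But then $q$ does not change sign on the circle, a contradiction.

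(ii) Let $Q$ be a quadratic form on $\Le^{m+2}$ with $Q(1,x)=q(x)$. By Lemma \ref{le:finsler}, there is a nonzero linear map $B\colon\Le^{m+2}\to\R^{m+2}$ such that
\[
q(x)=\|B(1,x)\|^2\qquad\text{on }\Sf^m.
\]
For small $c>0$ the form $\<\xi,\xi\>-c^2\|B\xi\|^2$ is Lorentzian. Hence it equals $\<C\xi,C\xi\>$ for some invertible endomorphism $C$ of $\Le^{m+2}$, and
\[
L=(C,cB)\colon\Le^{m+2}\to\Le^{m+2}\oplus\R^{m+2}
\]
is a linear isometric embedding. After changing the sign of $C$ if necessary, the map
\[
x\mapsto \frac{L(1,x)}{c\sqrt{q(x)}}
\]
embeds $\Omega$ into $\Hy^{m+1}\times\Sf^{m+1}$. Since $L(1,x)$ is light-like, the induced metric is $c^{-2}q^{-1}g_0$. The image is an open part of the section of $\Hy^{m+1}\times\Sf^{m+1}$ by the time-like subspace $L(\Le^{m+2})$.

By \cite[Sections 3.2 and 4.1]{JT}, such a section is umbilical, and it is totally geodesic only if the subspace is the sum of its intersections with $\Le^{m+2}$ and $\R^{m+2}$. That is not the case here, because $C$ is injective and $B\neq0$.

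(iii) The zeros of $q$ on $\Sf^m$ are the points with $B(1,x)=0$. They form the empty set, a point, or a round sphere $\Sf^{d-1}$ with $1\leq d\leq m$. Hence $\Omega$ is diffeomorphic to one of the manifolds listed, and this list is closed under taking connected coverings.
\end{proof}

\begin{remark}
Theorems \ref{thm:compact} and \ref{thm:natred} show how much depends on the choice of the invariant metric. For $m\geq3$, consider the metrics $\tau g_0$ on $\Sf^m$ that are induced by umbilical non totally geodesic immersions into the groups $SO(n)$. If the ambient metric is bi-invariant, then $1/\tau$ is a polynomial of degree at most two. If it is only required to be left-invariant, then $\tau$ can be any positive polynomial.
\end{remark}

\end{document}
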